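\documentclass[onecolumn,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\title{Phase behavior of a system composed of\\ different disorder realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The averaging over disorder realizations is studied rigorously for a finite-range random field Ising model in $d\ge3$ dimensions. The lattice consists of cells of $n$ spins, each made of $N$ subsystems with independently sampled field widths. The critical temperature at large $n$ is determined for every bounded sampling, as a function of $\theta=\lim N/\ln\ln n$. The known mean field value for the averaged field distribution is recovered at $\theta=\infty$. At $\theta=0$ the critical temperature is that of the least disordered subsystems, however small their concentration, so the predicted suppression of order does not occur. A variational formula covers the intermediate range. At fixed $N$ the limiting magnetization is identified, and the leading correction to the critical temperature is obtained with its exact constant.
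\end{abstract}

\section{Introduction}
The effect of quenched fields on a phase transition is usually examined in the random field Ising model (RFIM). Its infinite-range version is solvable \cite{MF}. With short-range interactions the order is destroyed in two dimensions \cite{AW} and survives weak fields for $d\ge3$ \cite{BK}. The Peierls argument of Ding and Zhuang \cite{DZ} has been extended to all temperatures below the pure critical point \cite{DLX} and to power-law interactions \cite{ABM}. For Kac interactions without disorder the critical temperature converges to the mean field value \cite{Kac}. For the random field Kac model, a proof of order at low temperature and weak disorder is outlined in \cite{BoK}. All these results on the RFIM concern independent fields with a single distribution.

A real material may instead consist of subsystems carrying different distributions. Vakarin, Dong and Badiali \cite{VDB} described this case by inserting the sample-averaged distribution into the infinite-range equation of state. They concluded that an admixture of strongly disordered subsystems lowers the critical temperature and can remove the ordered phase. Work on rare regions points the other way. Vojta \cite{Vojta} argued that locally ordered islands align through exponentially weak couplings. Dodaro and Kivelson \cite{DK} observed that the mean field transition of a disordered superconductor is set by the most favorable local configuration, and that fluctuations may turn this into an artifact. These arguments are heuristic, and they do not say where one picture gives way to the other.

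In this paper we settle that question for a lattice of coupled Curie--Weiss cells, a block version of the Kac model (see \cite{HMU} for chains of such cells). The thermodynamic limit is taken first, at finite interaction range, and all fluctuations are kept. We show that the critical temperature of \cite{VDB} and that of the best subsystems are the two ends of one curve, which we determine. The proofs use the field reversal of \cite{DZ}, the coarse graining of Fisher, Fr\"ohlich and Spencer \cite{FFS}, and the disagreement representation of Aizenman, Harel and Peled \cite{AHP}. The new step is a two-sided criterion: up to powers of $\ln\ln n$, the system orders when a box of side $\ln n$ typically contains a linearly unstable region, and has a unique state when it typically does not.

\section{Averaging over subsystems}
Each site $i\in\ZZ^d$, $d\ge3$, carries a cell of $n$ spins $\sigma_\alpha=\pm1$, with magnetization $m_i=n^{-1}\sum_{\alpha\in i}\sigma_\alpha$. The Hamiltonian is
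\begin{equation}\label{H}
H=-\frac{nJ}{2}\sum_{i,j}P_{ij}m_im_j-\sum_\alpha h_\alpha\sigma_\alpha ,
\end{equation}
where $P=1+\kappa\Delta$, $\Delta$ is the lattice Laplacian and $0<\kappa\le1/(2d)$. Thus $P_{ij}=\kappa$ for neighboring cells and $P_{ii}=1-2d\kappa$. The total coupling $J>0$ corresponds to $qJ$ in \cite{VDB}, and $\beta=1/T$.

Every cell is divided into $N=N(n)$ subsystems of $n/N$ spins. Each subsystem independently draws a width $r$ from a sampling law $\varphi$. Given the widths, the fields are independent, with the centered Gaussian law $f(h|r)$ of standard deviation $r$. The law $\varphi$ is arbitrary except that its support is bounded. We denote the endpoints of the support by $0\le a\le b$. The averaged distribution is $\Psi(h)=\int\varphi(dr)f(h|r)$.

The symbols $\PP,\EE$ refer to the disorder, and $\mu^\pm$, $\langle\cdot\rangle^\pm$ to the Gibbs states with $\pm$ boundary conditions. We call the system \emph{ordered} if $\mu^+\ne\mu^-$ almost surely, and \emph{disordered} if the Gibbs state is almost surely unique. By monotonicity (FKG), symmetry and ergodicity, exactly one of these holds, and order is equivalent to $M_n=\EE\langle m_0\rangle^+>0$.

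The response of a subsystem is described by
\begin{equation}
F(y|r)=\int dh\,f(h|r)\tanh(y+\beta h),\qquad \chi(r)=\beta JF'(0|r).
\end{equation}
We write $F_i,\chi_i$ for the averages of these over the $N$ subsystems of cell $i$, and $F_\Psi,\bar\chi$ for their averages over $\varphi$. The equation of state of \cite{VDB} is
\begin{equation}\label{MFA}
m=F_\Psi(\beta Jm).
\end{equation}
The function $F$ is odd. Its derivative is a convolution of two even unimodal laws, so it decreases in $|y|$, strictly by analyticity. The function $\chi(r)$ is continuous, positive and strictly decreasing in $r$. The form $\chi(r)=J\int du\,f(u/\beta|r)\cosh^{-2}u$ for $r>0$, together with $\chi(0)=\beta J$, shows that $\partial_\beta\chi>0$. With the convention $\sup\emptyset=0$, put
\begin{equation}
T_\Psi=\sup\{T:\bar\chi>1\},\qquad T_a=\sup\{T:\chi(a)>1\}.
\end{equation}
The first is the critical temperature of (\ref{MFA}), and it is positive exactly when $2J\Psi(0)>1$. The second belongs to the best subsystems, and it is positive exactly when $a<\delta_c=J\sqrt{2/\pi}$.

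For a finite set $K$ of cells and positive numbers $x=(x_i)$, let
\begin{equation}\label{lambda}
\lambda_K(x)=\max_{{\rm supp}\,g\subset K}\frac{(g,Pg)}{\sum_i g_i^2/x_i}.
\end{equation}
This is the norm of the nonnegative matrix $\sqrt{x_i}P_{ij}\sqrt{x_j}$ on $K$. It increases with $K$ and $x$, and it is homogeneous of degree one in $x$. We abbreviate $\lambda_K=\lambda_K((\chi_i))$. The condition $\lambda_K>1$ means that the state $m=0$ is linearly unstable in $K$. The cost of producing such a nucleus is
\begin{equation}\label{Gamma}
\Gamma(T)=\inf\Big\{\sum_{i\in K}I(x_i):\ K\text{ finite},\ \lambda_K(x)>1\Big\},
\end{equation}
where $I(x)=\sup_{t\ge0}[tx-\ln\int\varphi(dr)e^{t\chi(r)}]$ is the upper-tail Cram\'er function.

On large cubes $\lambda_K$ tends to $x$ for a constant profile $x$, and always $\lambda_K(x)\le\max x_i$. Hence $\Gamma=0$ below $T_\Psi$, $0<\Gamma<\infty$ between $T_\Psi$ and $T_a$, and $\Gamma=\infty$ above $T_a$.

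If $T'<T$, then $\chi_{T'}\ge(1+\eta)\chi_T$ on $[a,b]$ for some $\eta>0$. This inequality, the convexity of $I$ and $I(\bar\chi)=0$ give
\[
I_{T'}(x+\eta\bar\chi_T)\le I_T\Big(\frac{x+\eta\bar\chi_T}{1+\eta}\Big)\le \frac{I_T(x)}{1+\eta}.
\]
Therefore $\Gamma(T')\le\Gamma(T)/(1+\eta)$. We define
\begin{equation}\label{Ttheta}
T_\theta=\sup\{T:\theta\,\Gamma(T)<d\}\quad(0<\theta<\infty),\qquad T_0=T_a,\quad T_\infty=T_\Psi .
\end{equation}
For $0<\theta<\infty$ we then have $\theta\Gamma<d$ below $T_\theta$ and $\theta\Gamma>d$ above it. The function $T_\theta$ is nonincreasing, with limits $T_a$ at $\theta\to0$ and $T_\Psi$ at $\theta\to\infty$.

Below, temperatures stay in a compact subset of $(0,\infty)$. The constants $c,C>0$ may depend on this set and on $d,\kappa,J,\varphi$. Let $\hat F_i(y)=n^{-1}\sum_{\alpha\in i}\tanh(y+\beta h_\alpha)$. A cell is \emph{typical} if
\begin{equation}\label{typ}
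|\hat F_i-F_i|\le n^{-1/3},\qquad |\hat F_i'-F_i'|\le n^{-1/3}\qquad\text{on }[-\beta J,\beta J].
\end{equation}
By Hoeffding's inequality on a grid of mesh $cn^{-1/3}$, this fails with probability at most $\exp(-n^{1/4})$ for large $n$ and any $N$. Reversing all the fields of a cell preserves (\ref{typ}).

\section{Phase behavior}
Throughout, $\ell=\ln\ln n$. The main result is the following.

\begin{theorem}
Let $n\to\infty$, $N/\ell\to\theta\in[0,\infty]$ and $T_n\to T\in(0,\infty)$. For all large $n$, the system at temperature $T_n$ is ordered if $T<T_\theta$ and disordered if $T>T_\theta$.
\end{theorem}

Let $Q(R)$ be a cube of side $R$, and put $R_-=\lfloor\ln n/\ell\rfloor$, $R_+=\lceil\ell^2\ln n\rceil$. Note that $R_\pm^d=e^{d\ell(1+o(1))}$. We first prove two criteria, valid for any $N(n)$.
\begin{itemize}
\item[(O)] If $\PP(\lambda_{Q(R_-)}\ge1+1/\ell)\to1$, then $\EE\mu^+(m_0\le0)\to0$. In particular the system is ordered for large $n$.
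\item[(D)] If $\PP(\lambda_{Q(3R_+)}\le1-1/\ell)\to1$, then the system is disordered for large $n$.
\end{itemize}

\subsection{Ordered phase}
Put $R=R_-$ and tile $\ZZ^d$ by boxes of side $R$. Let $\Lambda$ be a large cube made of such boxes, with $m_i=1$ outside. The magnetizations have the law $w_h(m)/Z(h)$, where
\begin{equation}
w_h(m)=e^{nU(m)}\prod_{i\in\Lambda}\pi_i(m_i),\qquad U(m)=\frac{\beta J}{2}\sum P_{ij}m_im_j .
\end{equation}
The sum is over the terms that involve $\Lambda$, and $\pi_i$ is the law of $m_i$ for independent spins in the fields $h_\alpha$. We say that a change of $m$ \emph{gains} $g$ if it multiplies $w_h$ by at least $e^{ng}$.

\begin{lemma}
There are constants $c_1,c_2\in(0,1)$ with the following properties. Suppose that the cells to be changed are typical, and that $m\ge0$ on them and on their neighbors (or $m\le0$ on all of these).

(a) If $\lambda_K\ge1+\delta$ with $0<\delta\le1$, and $|m_i|\le c_1\delta^3/|K|$ on $K$, then a change on $K$ gains $c\delta^3-C|K|n^{-1/3}$.

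(b) If $i,j$ are neighbors and $|m_i|\le c_2|m_j|$, then a change of $m_i$ gains $cm_j^2-Cn^{-1/3}$.
\end{lemma}

\emph{Proof.} We claim that, in a typical cell, every possible value $m$ with $|m|\le c$ satisfies
\begin{equation}\label{pi}
\frac1n\ln\pi_i(m)\ge-\frac{\beta Jm^2}{2\chi_i}-C|m|^3-Cn^{-1/3}.
\end{equation}
Tilt the independent spins by the uniform field $y=\hat F_i^{-1}(m)$. The number of plus spins then has an integer mean. An integer mean of a sum of independent Bernoulli variables is a mode \cite{Darroch}, so it has probability at least $1/(n+1)$. Undoing the tilt gives
\[
\frac1n\ln\pi_i(m)\ge-\int_{\hat F_i(0)}^m\hat F_i^{-1}(z)\,dz-\frac{\ln(n+1)}n .
\]
Let $\xi=\hat F_i'(0)$. Since $\hat F_i'(y)\ge\xi e^{-2|y|}$, we have $|\hat F_i(y)-\hat F_i(0)|\ge\xi|y|/(1+2|y|)$. The integral is therefore at most $v^2/[2(\xi-2v)]$, where $v=|m-\hat F_i(0)|<\xi/2$. Together with (\ref{typ}) this gives (\ref{pi}).

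The bound (\ref{pi}) is even in $m$, so it suffices to treat $m\ge0$. For the old values we use only $\pi_i\le1$. Rounding a new value up to a possible one costs $O(1/n)$ per cell.

For (a), take a maximizer $g\ge0$ in (\ref{lambda}) with $\sum g_i^2/\chi_i=1$, so that $\sum g_i^3\le C$. Replace $m$ by $tg$ on $K$. The old terms of $U$ involving $K$ total at most $\beta Jc_1\delta^3$. The new terms coupling $K$ to its complement are nonnegative. The gain is thus at least
\[
\tfrac12\beta Jt^2\delta-Ct^3-\beta Jc_1\delta^3-C|K|n^{-1/3}.
\]
Choose $t$ as a small multiple of $\delta$, and then $c_1$ small.

For (b), raise $m_i$ to $\sqrt{c_2}\,m_j$. No term of $U$ decreases, so the gain is at least $\beta J\kappa(\sqrt{c_2}-c_2)m_j^2-Cc_2m_j^2-Cn^{-1/3}$. Choose $c_2$ small. $\square$

\medskip
Call two lattice edges \emph{linked} if their $\ell^\infty$ distance is at most $2R$. Let $\mathcal A$ be the family of finite sets $A\ni0$ whose edge boundary $\partial A$ is connected through links. Let $h^A$ be the field reversed in the cells of $A$, and put $G_A=\ln Z(h^A)-\ln Z(h)$. The next lemma adapts \cite{DZ,FFS}.

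\begin{lemma}
With probability $1-o(1)$, uniformly in $\Lambda$, we have $G_A\le n^{2/3}|\partial A|$ for all $A\in\mathcal A$.
\end{lemma}

\emph{Proof.} Changing the sign of one field changes $\ln Z$ by at most $2\beta J$. This is seen by summing over the corresponding spin, whose interaction field is at most $J$. Condition on all $|h_\alpha|$ and on the signs outside the cells of $A\triangle A'$. Then $Z(h^A)$ and $Z(h^{A'})$ have the same law, and the bounded differences inequality gives
\begin{equation}\label{subG}
\PP(|G_A-G_{A'}|\ge t)\le4\exp\big(-ct^2/(n|A\triangle A'|)\big).
\end{equation}

Fix $s=|\partial A|$. Let $A_k$ be the union of the dyadic cubes of side $2^k$ in which $A$ has density at least $1/2$, so that $A_0=A$. In a cube of side $2^k$, or in two adjacent ones, the smaller of the volumes of $A$ and $A^c$ is at most $C2^k$ times the number of edges of $\partial A$ inside. This isoperimetric inequality has two consequences. First, $|A_k\triangle A_{k+1}|\le C2^ks$. Second, there are at most $s_k=\lfloor Cs2^{-k(d-1)}\rfloor$ adjacent pairs of cubes with exactly one member in $A_k$, and each pair contains an edge of $\partial A$. In particular $A_k$ is empty when $s_k=0$.

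These pairs determine $A_k$. Since $\partial A$ is connected through links and surrounds the origin, a walk of length $CRs$ from the origin visits all its edges. Mark one point of this walk in each pair, and list the marks in order, with repetitions if needed to obtain $s_k$ entries. The increments are $ds_k$ integers whose moduli sum to at most $CRs$. Hence the number of possible $(A_k,A_{k+1})$, for $s_k\ge1$, is at most
\[
\big[C(1+Rs/s_k)\big]^{Cs_k}\le\exp\big[Cs2^{-2k}(k+\ln R)\big].
\]
Here we used $d\ge3$.

Apply (\ref{subG}) to each $(A_k,A_{k+1})$ with $t_k=n^{2/3}s2^{-k/4}/7$. These thresholds sum to less than $n^{2/3}s$. The exponent $cn^{1/3}s2^{-3k/2}$ dominates the entropy above for large $n$. It is also at least $cn^{1/3}s^{1/4}$ when $s_k\ge1$. The total probability of failure is at most $\sum_{s\ge1}C\ln(2s)\exp(-cn^{1/3}s^{1/4})=o(1)$. $\square$

\medskip
\emph{Proof of (O).} Set $\tau_i=1$ if $m_i>0$ and $\tau_i=-1$ otherwise. Split the edges with $\tau_i\ne\tau_j$ into clusters connected through links. Every plaquette contains an even number of such edges, all in one cluster. Each cluster therefore meets every cycle an even number of times, and so equals $\partial A$ for a unique finite set $A\subset\Lambda$. If $m_0\le0$, one of these sets contains the origin and belongs to $\mathcal A$.

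For $A\in\mathcal A$, let $\gamma(A)$ be the set of boxes that contain the inner endpoint of an edge of $\partial A$, and let $k=|\gamma(A)|$. In units of boxes, $\gamma(A)$ is connected by steps of bounded length and lies within distance $Ck$ of the origin. There are at most $e^{Ck}$ such sets of boxes. Each corresponds to at most $2^{2dR^dk}$ sets $A$, and $|\partial A|\le2dR^dk$.

For a box $B$, let $B^+$ consist of its cells and their neighbors. Call $B$ \emph{good} if $\lambda_B\ge1+1/\ell$ and all cells of $B^+$ are typical. A box is bad with probability $p_n\to0$. Divide the boxes into $2^d$ classes according to the parities of their coordinates. Within one class they are good independently.

Outside an event of probability $\sum_ke^{Ck}p_n^{k/2^{d+1}}=o(1)$, at least half of the boxes of every $\gamma(A)$ are good. We can then select, depending only on $A$ and the disorder, at least $k/2^{d+1}$ good boxes of $\gamma(A)$ from one class. We fix a disorder with this property for which Lemma 2 also holds.

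Suppose that $\partial A$ is a cluster of $m$, and let $m^A$ be $m$ reversed in $A$. Then
\begin{equation}\label{flip}
w_{h^A}(m^A)=w_h(m)\exp\Big(2n\beta J\kappa\sum_{ij\in\partial A}|m_i||m_j|\Big).
\end{equation}
Let $B$ be a selected box. Every edge with $\tau_i\neq\tau_j$ within distance $2$ of $B$ is linked to $\partial A$, and hence belongs to it. Thus $m^A$ is nonnegative throughout that neighborhood, or nonpositive throughout it. Put
\[
\varepsilon=c_1\ell^{-3}R^{-d},\qquad u=\varepsilon c_2^{dR}.
\]
Since $R=o(\ln n)$, we have $u=n^{-o(1)}$. At least one of three cases occurs.
\begin{enumerate}
\item $|m_i|\le\varepsilon$ throughout $B$. We apply Lemma 1(a) to $m^A$ in the field $h^A$, with $K=B$.
\item There are neighbors $i,j\in B^+$ with $|m_j|\ge u$ and $|m_i|\le c_2|m_j|$. Then $i\in\Lambda$, and we apply Lemma 1(b).
\item $|m_i|\ge u$ throughout $B^+$. Then an edge of $\partial A$ in $B^+$ already gains $2\beta J\kappa u^2$ in (\ref{flip}).
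\end{enumerate}
Indeed, if the first case fails, start from a cell of $B$ with $|m_i|>\varepsilon$. Every cell of $B^+$ is reached from it in at most $dR$ steps inside $B^+$. If the second case also fails, each step reduces $|m|$ by at most the factor $c_2$, which gives the third.

Each selected box therefore gains at least $g=n^{-o(1)}$. The selected boxes are at least $R$ cells apart, so the gains add. We obtain a configuration $m'$ with $w_{h^A}(m')\ge w_h(m)\exp(ngk/2^{d+1})$. For fixed $A$, the map $m\mapsto m'$ is at most $(n+1)^{(R+2)^dk}$ to one. Consequently
\[
\mu^+_\Lambda(\partial A\text{ is a cluster})\le e^{G_A}(n+1)^{(R+2)^dk}e^{-ngk/2^{d+1}}\le\exp(-kn^{3/4})
\]
for large $n$. Summing over $A$ gives $\EE\mu_\Lambda^+(m_0\le0)=o(1)$ uniformly in $\Lambda$, and we let $\Lambda\uparrow\ZZ^d$. By symmetry $\EE\mu^-(m_0\le0)\to1$, so the two states differ. $\square$

\subsection{Disordered phase}
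Now the boxes have side $R=R_+$. Let $Q_B$ be the cube of side $3R$ concentric with a box $B$. Call $B$ \emph{good} if $\lambda_{Q_B}\le1-1/\ell$ and all cells of $Q_B$ are typical. Under the hypothesis of (D), this has probability $1-o(1)$.

For a good box let $D_i=\langle m_i\rangle^+_{Q_B}-\langle m_i\rangle^-_{Q_B}\in[0,2]$. Given the other spins, a spin $\alpha$ in cell $i$ has mean
\begin{equation}\label{DLR}
\tanh\big(\beta h_\alpha+y_i-\beta JP_{ii}\sigma_\alpha/n\big),\qquad y_i=\beta J(Pm)_i .
\end{equation}
Couple the two measures monotonically, with $\sigma\ge\sigma'$. The two arguments in (\ref{DLR}) differ by a number between $0$ and $y_i-y_i'$. Interpolate linearly between them, sum over $\alpha\in i$, and use (\ref{typ}) together with $F_i'\le F_i'(0)$. This yields
\[
D_i\le(1+Cn^{-1/3})\chi_i(PD)_i,\qquad i\in Q_B .
\]
Starting in $B$, we can iterate this inequality $R$ times without leaving $Q_B$. On $Q_B$ the matrix $\chi_iP_{ij}$ is conjugate, by a diagonal matrix bounded above and below, to a symmetric matrix of norm $\lambda_{Q_B}$. Therefore
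\begin{equation}\label{decay}
D_i\le CR^{d/2}(1-1/(2\ell))^R\le CR^{d/2}n^{-\ell/2},\qquad i\in B.
\end{equation}

To pass through bad boxes we use a random-cluster form of the representation in \cite{AHP}. Take independent $\sigma\sim\mu^+_\Lambda$ and $\sigma'\sim\mu^-_\Lambda$, and put $t=(\sigma-\sigma')/2$. The coupling of two spins in cells $i,j$ is $J_{\alpha\alpha'}=JP_{ij}/n$. Open each pair with $t_\alpha=t_{\alpha'}=1$ independently, with probability $1-e^{-4\beta J_{\alpha\alpha'}}$.

Given $\sigma+\sigma'$, the field $t$ on its support is a zero-field Ising model with couplings $2J_{\alpha\alpha'}$ and plus boundary condition. The Edwards--Sokal coupling then gives
\begin{equation}\label{AHP}
\tfrac12\big(\langle\sigma_\alpha\rangle^+_\Lambda-\langle\sigma_\alpha\rangle^-_\Lambda\big)={\rm Prob}(\alpha\text{ is joined to }\Lambda^c\text{ by an open path}).
\end{equation}

Let $X_B$ be the event that an open path joins a spin of $B$ to the complement of $Q_B\subset\Lambda$. Its probability given $\sigma,\sigma'$ increases in $\sigma$ and decreases in $\sigma'$. Given the spins outside $Q_B$, it is therefore most likely when $\sigma=1$ and $\sigma'=-1$ there. For a good box, (\ref{AHP}) applied in $Q_B$ and (\ref{decay}) bound this conditional probability by $\frac n2\sum_{i\in B}D_i=o(1)$.

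Consider boxes whose coordinates, in units of boxes, are congruent modulo $4$. Their cubes $Q_B$ are disjoint and do not interact. The Markov property and the independence of the disorder show that $j$ such events $X_B$ occur together with averaged probability at most $\eta_n^j$, where $\eta_n\to0$.

Let $\Lambda$ contain all cells within distance $(k+2)R$ of the origin. An open path from cell $0$ to $\Lambda^c$ gives a self-avoiding nearest-neighbor path of $k$ boxes, on each of which $X_B$ occurs. At least $k/4^d$ of them lie in one congruence class. Hence
\[
\EE\big(\langle m_0\rangle^+_\Lambda-\langle m_0\rangle^-_\Lambda\big)\le2(2d)^k\eta_n^{k/4^d}.
\]
For large fixed $n$ this tends to zero exponentially in $k$. Thus $\mu^+=\mu^-$ almost surely, which proves (D). $\square$

\subsection{Critical temperature}
We now prove Theorem 1. Since $\lambda_K$ decreases with temperature, it suffices to check the hypothesis of (O) or (D) at a fixed temperature $T'$ strictly between $T$ and $T_\theta$.

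Let $T<T'<T_\theta$. We claim that there are a fixed $K$ and a fixed profile $x$ with $\lambda_K(x)>1$ such that, for some $\eta>0$ and all large $n$,
\begin{equation}\label{nuc}
\PP(\chi_i\ge x_i\text{ for all }i\in K)\ge e^{-(d-\eta)\ell}.
\end{equation}
\begin{itemize}
\item For $0<\theta<\infty$, take a profile in (\ref{Gamma}) with $\theta\sum I(x_i)<d$. Lower it slightly and apply Cram\'er's lower bound.
\item For $\theta=0$, take a large cube and a constant $x\in(1,\chi(a))$. The probability is at least $\varphi(\chi\ge x)^{N|K|}=e^{-o(\ell)}$.
\item For $\theta=\infty$, take a large cube and a constant $x\in(1,\bar\chi)$, and use the law of large numbers.
\end{itemize}
The cube $Q(R_-)$ contains $e^{d\ell(1+o(1))}$ disjoint translates of $K$. By (\ref{nuc}), with probability tending to one the event occurs in one of them. So (O) applies.

Let $T_\theta<T'<T$ and $Q=Q(3R_+)$. For $\theta=0$ we have $\lambda_Q\le\chi(a)<1$. For $\theta=\infty$, Hoeffding's inequality gives $\max_Q\chi_i\le(1+\bar\chi)/2<1$ outside an event of probability $|Q|e^{-cN}\to0$.

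For $0<\theta<\infty$, choose $T''\in(T_\theta,T')$ and $\eta\in(0,1]$ with $\chi_{T''}\ge(1+\eta)\chi_{T'}$. Partition the lattice into cubes of side $L$ and average over the shifts of the partition. Each edge is cut in a fraction $1/L$ of the shifts, so
\[
\lambda_Q\le\max_K\lambda_K+\chi(a)/L,
\]
where $K$ runs over the cubes of side $L$ that meet $Q$. Fix $L$ with $\chi_{T'}(a)/L\le\eta/8$.

If $\lambda_Q>1-\eta/8$ at $T'$, then some $K$ has $\lambda_K>1+\eta/2$ at $T''$. Round the values $\chi_i$ at $T''$ down to a fixed finite grid, losing at most a factor $1+\eta/2$. The resulting profile satisfies $\lambda_K(x)>1$. By the bound $\PP(\chi_i\ge x_i)\le e^{-NI(x_i)}$, the whole event has probability at most
\[
CR_+^d\,e^{-N\Gamma(T'')}\to0,
\]
because $\theta\Gamma(T'')>d$. So (D) applies, and Theorem 1 is proved. $\square$

\medskip
The approach of $T_\theta$ to $T_\Psi$ depends on the dimension. Assume $a<b$ and $T_\Psi>0$. We show that
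\begin{equation}\label{dim}
c\theta^{-2}\le T_\theta-T_\Psi\le C\theta^{-2}\quad(d=3),\qquad T_\theta=T_\Psi\quad(d\ge4)
\end{equation}
for all sufficiently large finite $\theta$.

For $T>T_\Psi$ put $t=1-\bar\chi>0$ and $v_i=(x_i-\bar\chi)_+$. Hoeffding's bound gives $I(x_i)\ge cv_i^2$, uniformly in $T>T_\Psi$. If $\lambda_K(x)>1$, then $1-1/x_i\le v_i-t$ shows that some $g$ satisfies
\[
\kappa\|\nabla g\|_2^2+t\|g\|_2^2<\sum_iv_ig_i^2\le\|v\|_2\|g\|_4^2 .
\]
For $d\ge4$, the lattice Sobolev inequality gives $\|g\|_4\le\|g\|_{2d/(d-2)}\le C\|\nabla g\|_2$. Hence $\Gamma\ge c$ for all $T>T_\Psi$. For $d=3$ it gives
\[
\|g\|_4^2\le C\|g\|_2^{1/2}\|\nabla g\|_2^{3/2}\le Ct^{-1/4}\big(\kappa\|\nabla g\|_2^2+t\|g\|_2^2\big),
\]
and hence $\Gamma\ge c\sqrt t$. Conversely, a cube of side $Ct^{-1/2}$ with $x_i=1+t$ is unstable. For small $t$ it costs at most $Ct^{-3/2}t^2$, since $\chi(r)$ has positive variance. As $t$ is comparable to $T-T_\Psi$ near $T_\Psi$, (\ref{dim}) follows.

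By monotonicity, in three dimensions $T_\theta>T_\Psi$ for every finite $\theta$. The exponent $(4-d)/2$ of the cost is familiar from the optimal fluctuation method \cite{HL,DK}.

\subsection{Order parameter}
When the cells differ from one another, (\ref{MFA}) is replaced by the random lattice equation
\begin{equation}\label{lattice}
m_i=F_i\big(\beta J(Pm)_i\big).
\end{equation}
Iteration from $m\equiv1$ produces its largest solution $m^*$ in $[-1,1]^{\ZZ^d}$.

\begin{theorem}
Fix $T>0$ and let $n\to\infty$. If $N\to\infty$, then $M_n$ tends to the largest root of (\ref{MFA}). If $N$ is fixed, then $M_n\to\EE m_0^*$, which is positive exactly for $T<T_a$.
\end{theorem}

\emph{Proof.} Let $Y_\alpha$ be $\sigma_\alpha$ minus its conditional mean (\ref{DLR}). For $\alpha'\ne\alpha$, freezing $\sigma_\alpha$ changes $Y_{\alpha'}$ by $O(1/n)$ and makes it orthogonal to $Y_\alpha$. Hence $\langle(m_i-\hat F_i(y_i))^2\rangle^+\le C/n$, as in \cite{Chat}.

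By (\ref{typ}), every subsequential limit of the joint law of $(F_i,m_i)$ under $\EE\mu^+$ is stationary and solves (\ref{lattice}). When $N\to\infty$, every $F_i$ is replaced by $F_\Psi$, and $m^*$ is the largest root of (\ref{MFA}). It remains to prove that $m=m^*$.

Suppose first that $T\ge T_a$ with $N$ fixed, or $T\ge T_\Psi$ with $N\to\infty$. If $s=\sup|m_i|>0$, strict concavity gives $s\le\max_rF(\beta Js|r)<s$ in the first case, and $s\le F_\Psi(\beta Js)<s$ in the second. So every solution vanishes.

Otherwise the hypothesis of (O) holds, by the argument of Section 3.3, and the limit satisfies $m\ge0$. Fix $K$ and $\delta$, and suppose that the cells of $K$ are typical with $\lambda_K\ge1+\delta$. By Lemma 1(a), the event that $m\ge0$ on $K$ and its neighbors and $\max_Km_i\le c_1\delta^3/|K|$ has probability at most $(n+1)^{|K|}e^{-cn\delta^3}$ for large $n$. In the limit, therefore, $m$ does not vanish identically on any $K$ with $\lambda_K>1$. Such a set exists almost surely, and then (\ref{lattice}) forces $m_i>0$ everywhere.

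Put $y=\beta JPm$ and $y^*=\beta JPm^*$, so that $0<y\le y^*$. Stationarity and the symmetry of $P$ give $\EE[m_0y_0^*]=\EE[m_0^*y_0]$, that is,
\[
\EE\Big[y_0y_0^*\Big(\frac{F_0(y_0)}{y_0}-\frac{F_0(y_0^*)}{y_0^*}\Big)\Big]=0 .
\]
This is a stationary version of the Brezis--Oswald argument \cite{BO}. Since $F_0(y)/y$ is strictly decreasing, $y=y^*$, and so $m=m^*$. $\square$

\medskip
For $0<\theta<\infty$ and $T_\Psi<T<T_\theta$, the magnetization is thus positive at every large $n$ but tends to zero as $n\to\infty$. At fixed $N$ it stays of order one at every $T<T_a$.

\subsection{Discrete and continuous sampling}
The two samplings treated in \cite{VDB} are the discrete law $\varphi=p\delta_a+(1-p)\delta_b$ with $0<p<1$, and the uniform law on $[a,b]$ with $a>0$. In both cases let $a<b$ and $a<\delta_c$. For $p$ small and $b$ large in the first case (with $a>0$), or $b$ large in the second, we have $2J\Psi(0)\le1$. Equation (\ref{MFA}) then predicts no order at any temperature. Theorem 1 gives order below $T_\theta$, which is positive for all small $\theta$.

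At fixed $N$ we can also locate the transition to the next order. Let $\omega_d$ be the volume of the unit ball of $\mathbb R^d$, and let $e_d$ be its lowest Dirichlet eigenvalue. Put $E(T)=1-1/\chi(a)$, which has a simple zero at $T_a$, and
\begin{equation}
E_n=\kappa e_d\Big(\frac{\omega_d\nu_n}{d\,\ell}\Big)^{2/d},\qquad
\nu_n=\begin{cases}N\ln(1/p)&\text{(discrete)},\\ (2N/d)\ln\ell&\text{(uniform)}.\end{cases}
\end{equation}

\begin{theorem}
Fix $N$ and $\epsilon\in(0,1)$, and let $T_n\to T_a$. For large $n$ the system is ordered if $E(T_n)\ge(1+\epsilon)E_n$, and disordered if $E(T_n)\le(1-\epsilon)E_n$.
\end{theorem}

\emph{Proof.} Put $V_i=1/\chi_i-1/\chi(a)\ge0$. For both samplings $cW_i\le V_i\le CW_i$, where $W_i$ is the average of $r-a$ over the subsystems of cell $i$. We have
\[
(g,Pg)-\sum_ig_i^2/\chi_i=E\|g\|_2^2-(g,(-\kappa\Delta+V)g).
\]
Let $e(Q)$ be the lowest Dirichlet eigenvalue of $-\kappa\Delta+V$ in $Q$. Then $\lambda_Q-1$ has the sign of $E-e(Q)$, and its modulus is at least $c|E-e(Q)|$. Since $E_n\gg1/\ell$, criteria (O) and (D) reduce the theorem to
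\begin{equation}\label{eig}
\PP\big(e(Q(R_-))\le(1+\tfrac\epsilon2)E_n\big)\to1,\qquad \PP\big(e(Q(3R_+))\le(1-\tfrac\epsilon2)E_n\big)\to0 .
\end{equation}
Define $\rho_n$ by $\nu_n\omega_d\rho_n^d=d\ell$, so that $E_n=\kappa e_d/\rho_n^2$.

For the first limit, fix a small $\eta>0$. The event $V_i\le\eta E_n$ has probability at least $e^{-\nu_n(1+o(1))}$. It holds throughout a given ball of radius $(1-\eta)\rho_n$ with probability at least $\exp[-(1-\eta)^dd\ell(1+o(1))]$. Since $Q(R_-)$ contains $e^{d\ell(1+o(1))}$ disjoint balls of this radius, it holds in one of them with probability tending to one. The lowest eigenvalue in that ball is at most $[(1-\eta)^{-2}+\eta+o(1)]E_n$, as required.

For the second limit we use Theorem 1.2 of Biskup and K\"onig \cite{BiK}, in their class $\gamma=0$, with the Faber--Krahn inequality to evaluate its constant. For $\psi(t)=(e^{t(\kappa\Delta-cW)}\mathbf 1)_0$ it states that, as $t\to\infty$,
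\begin{equation}\label{PAM}
\ln\EE\psi(t)\sim-\min_{\rho>0}\big[\kappa e_dt/\rho^2+\nu(t)\omega_d\rho^d\big].
\end{equation}
For the discrete law, $\ln\EE e^{-ctW_0}\to N\ln p$ and $\nu(t)=N\ln(1/p)$. For the uniform law, $\ln\EE e^{-ctW_0}\sim-N\ln t$ and $\nu(t)=2N\ln t/(d+2)$.

Take $t=d^2\ell/(2E_n)$. Then $\nu(t)\sim\nu_n$, and the minimum in (\ref{PAM}) is attained at $\rho\sim\rho_n$ and equals $tE_n+d\ell+o(\ell)$. Bounding $e^{-te(Q)}$ by the trace of the semigroup in $Q$ gives $\EE e^{-te(Q)}\le|Q|\,\EE\psi(t)$. By Markov's inequality, the second probability in (\ref{eig}) is at most
\[
e^{(1-\epsilon/2)tE_n}\,|Q|\,\EE\psi(t)=\exp\big(-\epsilon d^2\ell/4+o(\ell)\big)\to0 .\qquad\square
\]

The transition thus lies at $T_a-(1+o(1))E_n/|E'(T_a)|$. For the discrete sampling, the concentration enters this shift only through $|\ln p|^{2/d}$, and the width $b$ of the strongly disordered population does not enter at leading order.

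\section{Conclusion}
We have determined the critical temperature of a finite-range system composed of different disorder realizations, in the limit of large cells. It equals $T_\theta$, given by (\ref{Gamma}) and (\ref{Ttheta}), with $\theta=\lim N/\ln\ln n$. The averaged distribution of \cite{VDB} gives the correct limiting magnetization whenever $N\to\infty$. It gives the correct critical temperature when $N\gg\ln\ln n$, and for $d\ge4$ and $T_\Psi>0$ already when $\theta$ exceeds a finite threshold. When $N\ll\ln\ln n$, the strongly disordered subsystems do not lower the limiting critical temperature at all, whatever their concentration. Rare favorable regions order locally and align across distances up to about $\ln n$.

These results concern Gaussian subsystems at positive temperature and large finite interaction range. They do not cover the nearest-neighbor model with $n=1$, the order of the transition at finite $n$, or the first-order transitions that bimodal fields can produce.

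\end{document}
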